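\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Optimal stability of eigenvalues in RCD$(1,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertrand and Fathi showed that if an RCD$(1,\infty)$ space has spectral gap at most $1+\eps$, then each positive integer $n$ lies within $O(\eps^{1/2-\theta})$ of the spectrum. We prove that the optimal rate is $\eps\log(1/\eps)^{n-1}$, and we compute the asymptotically sharp constant for every $n\geq3$. We also give a bound valid for all $n$ and $\eps$, sharp up to a power of $n$. It shows that the spectrum must approximate the integers up to $(\frac12-o(1))\log(1/\eps)$, and that the constant $\frac12$ is best possible. Finally, we show that the optimal rate of Gaussian approximation for the first eigenfunction is $\eps\log\log(1/\eps)$. All estimates are dimension-free.
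\end{abstract}

\section{Introduction}

A sharp geometric inequality raises two questions: which spaces achieve equality, and how much of their structure is retained by spaces that nearly achieve it. For the spectral gap under a positive Ricci curvature bound, compactness gives a qualitative answer to the second question when the dimension is bounded. Without a dimension bound one has to look for estimates. This paper determines the optimal ones for the eigenvalues.

We work on RCD$(1,\infty)$ probability spaces $(M,d,\mu)$, a class that contains all complete weighted manifolds of unit mass with Bakry-\'Emery curvature at least one. The spectrum $\spec(M)$ of $-\Delta$ is discrete, and its first positive element satisfies $\lambda_1\geq1$. The equality case is due to Gigli, Ketterer, Kuwada and Ohta \cite{GKKO}. Here and below, $\gamma$ is the standard Gaussian measure on $\R$.

\begin{thm}[\cite{GKKO}]\label{rigidity}
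If $\lambda_1=1$, then $(M,d,\mu)$ is isomorphic to the product of $(\R,|\cdot|,\gamma)$ with an RCD$(1,\infty)$ space.
\end{thm}

In that case all positive integers are eigenvalues. To measure the stability of this property, set
$$D_n(\eps):=\sup\big\{\dist(n,\spec(M))\,;\ M\text{ an RCD}(1,\infty)\text{ probability space},\ \lambda_1\leq1+\eps\big\}.$$
Bertrand and Fathi \cite[Theorem 1.2]{BF} proved that $D_n(\eps)\leq C(n,\theta)\eps^{1/2-\theta}$ for every $\theta\in(0,1/2)$. To our knowledge this bound has not been improved since. (They measure the distance from $n\lambda_1$, which changes it by at most $n\eps$.) Our first result gives the true behavior.

\begin{thm}\label{thm_fixed}
For every fixed $n\geq3$, as $\eps\to0$,
$$D_n(\eps)=(1+o(1))\,\frac{2^{n-1}}{(n-1)!}\,\eps\log(1/\eps)^{n-1}.$$
For $n=2$ we have $(2-o(1))\,\eps\log(1/\eps)\leq D_2(\eps)\leq(2\sqrt2+o(1))\,\eps\log(1/\eps)$.
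\end{thm}

The lower bounds come from the Gaussian measure conditioned on a half-line. For $n\geq3$, this one-dimensional example is therefore asymptotically the worst case among spaces of all dimensions.

It is natural to ask next how many integers are close to the spectrum for a given $\eps$. This requires an estimate that is uniform in $n$. Let
$$\Theta_n(\eps):=\inf_{p\geq2}\ (p-1)^{n-1}\eps^{1-2/p}\ \in[\eps,1].$$

\begin{thm}\label{thm_uniform}
There are universal constants $c,C>0$ such that for all $n\geq2$ and $0<\eps<1$,
$$c\,n^{-3/2}\,\Theta_n(\eps)\leq D_n(\eps)\leq C\,n^4\,\Theta_n(\eps).$$
\end{thm}

\begin{cor}\label{cor_range}
Let $\eps\to0$ and $n/\log(1/\eps)\to\alpha\in(0,\infty)$. If $\alpha<1/2$, then
$$D_n(\eps)=\eps^{\kappa(\alpha)+o(1)},\qquad \kappa(\alpha):=\sqrt{1-2\alpha}-\alpha\log\frac{1+\sqrt{1-2\alpha}}{1-\sqrt{1-2\alpha}}>0.$$
If $\alpha>1/2$, then $D_n(\eps)\geq1/2$ for $\eps$ small enough.
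\end{cor}

These results cannot be derived from a comparison of the ordered eigenvalues with those of a Gaussian space. E.~Milman's conjecture to that effect fails under a curvature bound alone \cite{DM}; see also \cite{Ary}. A different stability problem for higher eigenvalues, in dimension one, is studied in \cite{Ser}.

Our method also settles the rate in the Gaussian approximation of the first eigenfunction. Following Euclidean results \cite{DPF,CF}, a bound of order $\sqrt\eps$ in the Wasserstein distance $W_1$ was proved in \cite[Theorem 1.3]{BF}. Fathi, Gentil and Serres \cite{FGS} improved it to $\eps\log(1/\eps)$, and obtained a linear bound for the analogous finite-dimensional problem. The related question for almost extremal functions, rather than eigenfunctions, is treated in \cite{FV}. In infinite dimension the linear bound turns out to be false, but only by an iterated logarithm.

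\begin{thm}\label{thm_w1}
There are universal constants $c,C,\eps_0>0$ with the following property. If an RCD$(1,\infty)$ probability space has $\lambda_1\leq1+\eps$ with $0<\eps\leq\eps_0$, and $f$ is a normalized eigenfunction for $\lambda_1$, then
$$W_1(f_\sharp\mu,\gamma)\leq C\eps\log\log(1/\eps).$$
There are spaces with $\lambda_1=1+\eps$, for arbitrarily small $\eps>0$, on which $W_1(f_\sharp\mu,\gamma)\geq c\,\eps\log\log(1/\eps)$.
\end{thm}

We use the test functions of \cite{BF}, namely Hermite polynomials of $f$. Their failure to be eigenfunctions is governed by $w=|\nabla f|^2/\lambda_1-1$. From \cite{FGS} we take the observation that the curvature condition makes $\Delta w$ of order $\eps$ in $L^1$, and the idea of exploiting this with the heat semigroup. We then write $w$ as the potential of a nonnegative function of mass $O(\eps)$, and we pair the error only with eigenfunctions whose eigenvalue is near $n$. To reach the sharp constant, we show that these eigenfunctions asymptotically split as they do in Theorem \ref{rigidity}, and we bound the tails of their components.

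We do not determine the sharp constant for $n=2$, nor the correct power of $n$ in Theorem \ref{thm_uniform}. The question of an approximate splitting of the metric, raised in \cite{BF}, is not addressed here.

Section \ref{sec_prelim} collects the facts we need. The upper bounds of Theorems \ref{thm_uniform} and \ref{thm_w1} are proved in Section \ref{sec_main}, and that of Theorem \ref{thm_fixed} in Section \ref{sec_const}. Section \ref{sec_1d} contains the lower bounds and the proof of Corollary \ref{cor_range}.

\section{Preliminaries}\label{sec_prelim}

\subsection{RCD spaces}

\subsubsection{Definitions}

A complete separable metric space with a probability measure $\mu$ is RCD$(1,\infty)$ if the relative entropy is $1$-convex along $W_2$-geodesics and the Cheeger energy is quadratic \cite{AGS}. The energy is then a local Dirichlet form, with carr\'e du champ $\Gamma(u,v)=\langle\nabla u,\nabla v\rangle$, generator $\Delta$ and heat semigroup $P_t$. We write $\Gamma(u)=|\nabla u|^2$. Norms and integrals on $M$ are taken with respect to $\mu$. The spectrum is discrete \cite[Proposition 6.7]{GMS}, and $\|P_tu\|_2\leq e^{-t}\|u\|_2$ when $\int u=0$.

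\subsubsection{Properties of the heat flow}

For $u\in W^{1,2}$, Savar\'e's gradient estimate \cite{Sav} states that
\begin{equation}\label{grad}
|\nabla P_tu|\leq e^{-t}P_t|\nabla u|,\qquad\text{hence}\qquad\Gamma(P_tu)\leq e^{-2t}P_t\Gamma(u).
\end{equation}
The logarithmic Sobolev inequality holds with the Gaussian constant. It gives hypercontractivity \cite[Section 5.2]{BGL}: for $q>1$,
\begin{equation}\label{hyper}
\|P_tu\|_q\leq\|u\|_{q_t},\qquad q_t:=1+(q-1)e^{-2t}.
\end{equation}
We shall also need a consequence of the reverse logarithmic Sobolev inequality \cite[Section 5.5]{BGL}: if $0\leq u\leq1$, then
\begin{equation}\label{reverse}
(e^{2t}-1)\,\Gamma(P_tu)\leq2(P_tu)^2\log(1/P_tu).
\end{equation}
The classical proof applies here. By approximation assume $\inf u>0$, and set $u_s=P_{t-s}u$. Then \eqref{grad} and Cauchy-Schwarz give
$$\frac{d}{ds}P_s(u_s\log u_s)=P_s\Big(\frac{\Gamma(u_s)}{u_s}\Big)\geq e^{2s}\,\frac{\Gamma(P_tu)}{P_tu}.$$
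Integrate over $[0,t]$ and use $u\log u\leq0$.

\begin{prop}[Integrability]\label{prop_int}
If $g$ is a linear combination of eigenfunctions with eigenvalues at most $\Lambda$, then for $p\geq2$
$$\|g\|_p\leq(p-1)^{\Lambda/2}\|g\|_2,\qquad\|\nabla g\|_p\leq\sqrt\Lambda\,(p-1)^{(\Lambda-1)/2}\|g\|_2.$$
\end{prop}

\begin{proof}
Let $e^{2t}=p-1$. We can write $g=P_t\tilde g$ with $\|\tilde g\|_2\leq e^{\Lambda t}\|g\|_2$ and $\|\nabla\tilde g\|_2\leq\sqrt\Lambda\|\tilde g\|_2$. Apply \eqref{grad} and \eqref{hyper}.
\end{proof}

These bounds and a cutoff argument show that polynomials in finitely many eigenfunctions belong to $D(\Delta)$ and obey the usual chain rules for $\Gamma$ and $\Delta$.

\subsection{Hermite polynomials}

Let $H_k$ be the monic Hermite polynomials, so that $H_{k+1}=xH_k-kH_{k-1}$. The polynomials $h_k=H_k/\sqrt{k!}$ form an orthonormal basis of $L^2(\gamma)$ and satisfy
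$$h_k'=\sqrt k\,h_{k-1},\qquad xh_{k-1}-h_{k-1}'=\sqrt k\,h_k,\qquad h_k''-xh_k'=-kh_k.$$
The zeros of $h_k$ are real and symmetric. The largest one, $z_k$, satisfies $z_k\leq2\sqrt k$ and $z_k\sim2\sqrt k$ \cite[Chapter VI]{Sze}. In particular $|h_k(x)|\leq|x|^k$ for $|x|\geq2\sqrt k$. Mehler's formula on the diagonal reads
\begin{equation}\label{mehler}
\sum_{k\geq0}r^kh_k(x)^2=\frac1{\sqrt{1-r^2}}\exp\Big(\frac{rx^2}{1+r}\Big),\qquad0\leq r<1.
\end{equation}

\section{Uniform estimates under an almost minimal spectral gap}\label{sec_main}

In this section $c$ and $C$ are universal constants, $0<\eps\leq\eps_0$ with $\eps_0$ universal and small, and $\ell:=\log(1/\eps)$. We assume that $\lambda:=\lambda_1\leq1+\eps$. We fix $f$ with $\Delta f=-\lambda f$ and $\|f\|_2=1$, and set
$$w:=\Gamma(f)/\lambda-1,\qquad\text{so that }\int w=0.$$
Proposition \ref{prop_int} gives, for $r\geq1$,
\begin{equation}\label{apriori}
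\|f\|_r\leq r,\qquad\|1+w\|_r\leq(2r)^\eps.
\end{equation}
If $\zeta$ is a polynomial or a Lipschitz $C^1$ function, integration by parts gives
\begin{equation}\label{stein}
\int\big(f\zeta(f)-\zeta'(f)\big)=\int\zeta'(f)\,w.
\end{equation}
As in \cite{BF}, the chain rule gives
\begin{equation}\label{quasi}
(\Delta+n\lambda)h_n(f)=\lambda\,h_n''(f)\,w.
\end{equation}

\subsection{Main lemma}

\begin{lem}[Key Lemma]\label{key}
Let $0<\tau\leq1$, $2\leq q\leq1/\eps$, $\psi\in L^q$ and $\psi^\circ=\psi-\int\psi$. With $q_t$ as in \eqref{hyper},
$$\Big|\int\psi w\Big|\leq\Big(\frac{e^4}{\tau\eps^3}\Big)^{\eps}(2\tau\eps)^{1-1/q}\Big(\sum_{k\geq0\,:\ q_{k\tau}>2}\|\psi^\circ\|_{q_{k\tau}}+\frac3\tau\|\psi\|_2\Big).$$
\end{lem}

Note that the first factor tends to $1$ as $\eps\to0$ with $\tau$ fixed.

\begin{proof}
Since $P_\tau f=e^{-\lambda\tau}f$, the gradient estimate shows that
$$\nu:=e^{2\eps\tau}P_\tau(1+w)-(1+w)\geq0.$$
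Its mass $\bar\nu=e^{2\eps\tau}-1$ lies between $2\tau\eps$ and $2\tau\eps e^{2\eps}\leq1$. Since $\nu\leq e^{2\eps}P_\tau(1+w)$, \eqref{apriori} gives $\|\nu\|_{1/\eps}\leq(2e^2/\eps)^\eps$. Let $q'$ be conjugate to $q$, and interpolate between $L^1$ and $L^{1/\eps}$. The exponent of the $L^1$ norm is at least $1/q'-\eps$, so
\begin{equation}\label{nu}
\|\nu\|_{q'}\leq\bar\nu^{\,1/q'-\eps}(2e^2/\eps)^\eps\leq\Big(\frac{e^4}{\tau\eps^2}\Big)^\eps(2\tau\eps)^{1-1/q}.
\end{equation}

We have $w-e^{2\eps\tau}P_\tau w=-(\nu-\bar\nu)$, and $e^{2\eps\tau}P_\tau$ is a strict contraction on centered $L^2$ functions. Hence $w=-\sum_ke^{2\eps k\tau}P_{k\tau}(\nu-\bar\nu)$, and
$$\Big|\int\psi w\Big|\leq\|\nu\|_{q'}\sum_{k\geq0}e^{2\eps k\tau}\|P_{k\tau}\psi^\circ\|_q.$$
Let $T=\frac12\log(q-1)$, so that $q_T=2$ and $e^{2\eps T}\leq\eps^{-\eps}$. If $k\tau<T$, the $k$-th term is at most $\eps^{-\eps}\|\psi^\circ\|_{q_{k\tau}}$ by \eqref{hyper}. If $k\tau\geq T$, it is at most
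$$e^{2\eps k\tau}\|P_{k\tau-T}\psi^\circ\|_2\leq\eps^{-\eps}e^{-(k\tau-T)/2}\|\psi\|_2.$$
These last terms sum to at most $3\tau^{-1}\eps^{-\eps}\|\psi\|_2$. We conclude with \eqref{nu}.
\end{proof}

\begin{cor}\label{cor_key}
\begin{enumerate}
\item[(i)] $\|w\|_1\leq C\eps\log\ell$.
\item[(ii)] $\|w\|_s\leq C\eps^{1/s}$ for $2\leq s\leq1/\eps$.
\item[(iii)] Let $j\geq1$ and $2+1/\ell\leq p\leq2\ell$. If $\|\psi\|_{r/2}\leq A(r-1)^j$ for all $r\in[2,p]$, then
$$\Big|\int\psi w\Big|\leq CA\,(p-1)^j\eps^{1-2/p}.$$
\end{enumerate}
\end{cor}

\begin{proof}
We use the lemma with $\tau=1$. For (i), take $q=\ell$ and $\psi=\operatorname{sign}w$; the sum has at most $1+\frac12\log\ell$ terms. Taking $q=2$ gives $\|w\|_2\leq C\sqrt\eps$. Interpolation with $\|w\|_{1/\eps}\leq C$ then gives $\|w\|_s\leq C\eps^{1/s-\eps}$, which implies (ii).

When $p\leq4$, (iii) follows from H\"older's inequality and (ii) with $s=p/(p-2)$. When $p>4$, take $q=p/2$. If $q_k>2$, then $2q_k-1=1+(p-2)e^{-2k}$ is at most $p-1$ and at most $2(p-1)e^{-2k}$. Therefore $\|\psi^\circ\|_{q_k}\leq4A(p-1)^je^{-2k}$. Moreover $\|\psi\|_2\leq A3^j\leq A(p-1)^j$, and (iii) follows by summation.
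\end{proof}

\subsection{Spectral properties}

Although $h_k(f)$ is not an eigenfunction, it almost satisfies the first bound of Proposition \ref{prop_int}.

\begin{lem}\label{lem_herm}
If $1\leq n\leq\ell$, $0\leq k\leq n$ and $2\leq p\leq2\ell$, then $\|h_k(f)\|_p\leq C\sqrt n\,(p-1)^{k/2}$.
\end{lem}

\begin{proof}
Let $m_j=\int f^{2j}\geq1$. By \eqref{stein}, H\"older's inequality and \eqref{apriori},
\begin{align*}
m_j=(2j-1)\int f^{2j-2}(1+w)&\leq(2j-1)\,\|1+w\|_{1/\eps}\,\|f^{2j-2}\|_1^{1-2\eps}\,\|f^{2j-2}\|_2^{2\eps}\\
&\leq(2j-1)\,(2/\eps)^\eps(4j)^{4j\eps}\,m_{j-1}.
\end{align*}
For $\eps_0$ small, it follows that $m_j\leq2(2j-1)!!$ for all $j\leq J:=\lfloor\eps^{-1/3}\rfloor$.

Assume $k\geq1$ and let $T=(2kp)^2$. Then $T^2\leq256\,\ell^8\leq J$. By \eqref{apriori},
$$\int_{\{|f|>T\}}|h_k(f)|^p\leq T^{-kp}\int|f|^{2kp}\leq1.$$
For the rest of the space, set $a=n/(n+1)$ and use \eqref{mehler} with $1/r=p/a-1$. Since $1+2/n\leq1/r\leq(p-1)(1+2/n)$, we obtain
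$$|h_k(x)|\leq Cn^{1/4}(p-1)^{k/2}e^{ax^2/(2p)}.$$
For $0\leq y\leq J/2$ we have $e^y\leq2\sum_{j\leq J}y^j/j!$, by Markov's inequality for the Poisson law. Hence
$$\int_{\{|f|\leq T\}}e^{af^2/2}\leq4\sum_{j\geq0}\frac{(a/2)^j(2j-1)!!}{j!}=4\sqrt{n+1}.$$
Thus $\|h_k(f)\|_p\leq1+Cn^{1/4}n^{1/(2p)}(p-1)^{k/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_uniform}]
Since $0\in\spec(M)$, we always have $D_n\leq n$. This settles the case $\eps>\eps_0$. The inequality $\log(p-1)\geq2(1-2/p)$ gives
\begin{equation}\label{theta}
(p-1)^{n-1}\eps^{1-2/p}\geq\exp\big((2(n-1)-\ell)(1-2/p)\big),
\end{equation}
so $\Theta_n=1$ when $n-1\geq\ell/2$. We may therefore assume $n\leq\ell$. Restricting $p$ to $[2+1/\ell,2\ell]$ then increases the infimum defining $\Theta_n$ by a factor at most $e$, as one sees by moving $p$ to the nearest endpoint.

Fix such a $p$, and put $\delta=(p-1)^{n-1}\eps^{1-2/p}$ and $F=h_n(f)$. We must show that $\dist(n,\spec(M))\leq Cn^4\delta$. Using $D_n\leq n$ again, we may assume that $n^3\delta$ is below a small universal constant.

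\emph{Step 1: the norm of $F$.} With $\zeta=h_kh_{k-1}$ and $h_{-1}=0$, identity \eqref{stein} becomes
$$\|h_k(f)\|_2^2-\|h_{k-1}(f)\|_2^2=\int\big(h_{k-1}^2+\sqrt{1-1/k}\,h_kh_{k-2}\big)(f)\,w.$$
For $k\leq n$, Lemma \ref{lem_herm} and Corollary \ref{cor_key}(iii) bound the right side by $Cn\delta$ in absolute value. Therefore
\begin{equation}\label{normF}
\big|\|F\|_2^2-1\big|\leq Cn^2\delta.
\end{equation}

\emph{Step 2: spectral localization.} Recall that $h_n''=\sqrt{n(n-1)}\,h_{n-2}$. By Lemma \ref{lem_herm} and Corollary \ref{cor_key}(ii),
$$\|h_n''(f)w\|_2^2\leq\|h_n''(f)\|_p^2\,\|w\|_{2p/(p-2)}^2\leq\frac{Cn^3\delta}{p-1}.$$
For $\eta>0$, let $\Pi$ be the spectral projection of $-\Delta$ on $[n\lambda-\eta,n\lambda+\eta]$. By \eqref{quasi},
\begin{equation}\label{local}
\|F-\Pi F\|_2^2\leq\frac{Cn^3\delta}{(p-1)\eta^2}.
\end{equation}
If $\Pi F\neq0$, then \eqref{quasi} and duality provide a unit vector $g$ in the range of $\Pi$ such that
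\begin{equation}\label{dual}
\dist(n\lambda,\spec(M))\,\|\Pi F\|_2\leq\|\Pi(\Delta+n\lambda)F\|_2=\lambda\Big|\int h_n''(f)\,g\,w\Big|.
\end{equation}

\emph{Step 3: conclusion.} Take $\eta=(p-1)^{-1/2}$. Then $\|\Pi F\|_2\geq1/2$ by \eqref{normF} and \eqref{local}. Since $(p-1)^{n\eps+\eta}\leq C$, Proposition \ref{prop_int} gives $\|g\|_r\leq C(r-1)^{n/2}$ for $2\leq r\leq p$. For these $r$ we get
$$\|h_n''(f)g\|_{r/2}\leq Cn^{3/2}(r-1)^{n-1}.$$
By Corollary \ref{cor_key}(iii) and \eqref{dual}, $\dist(n\lambda,\spec(M))\leq Cn^{3/2}\delta$. Finally, $|n\lambda-n|\leq n\eps\leq n\delta$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm_w1}}

As in \cite{Mec,BF}, we use Stein's lemma \cite[Section 2]{Ros}: if $u$ is $1$-Lipschitz, the equation $\zeta'-x\zeta=u-\int u\,d\gamma$ has a $C^1$ solution with $\|\zeta'\|_\infty\leq1$. By \eqref{stein}, $W_1(f_\sharp\mu,\gamma)\leq\|w\|_1$, and Corollary \ref{cor_key}(i) concludes. \qed

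\section{The sharp constant}\label{sec_const}

We now consider a sequence of spaces as in Section \ref{sec_main}, with $\eps\to0$, and omit its index. Constants may depend on $n$.

We say that a sequence of functions $u$ has \emph{level} $j$ if it is bounded in $L^2$ and $u$ is a linear combination of eigenfunctions with eigenvalues in $[j-o(1),j+o(1)]$. We write $u\simeq v$ if $\|u-v\|_p\to0$ for every $p<\infty$. For sequences bounded in every $L^p$, it is enough to check this for $p=1$. If $u$ has level $j$, Proposition \ref{prop_int} shows that $u$ and $|\nabla u|$ are bounded in every $L^p$, and that $\Delta u\simeq-ju$. By Corollary \ref{cor_key}, $\Gamma(f)\simeq1$.

\subsection{Approximate splitting of eigenfunctions}

\begin{lem}\label{lem_split}
If $g$ has level $n\geq0$, there are sequences $g_0,\dots,g_n$, with $g_j$ of level $j$, such that
$$g\simeq\sum_{j=0}^nh_{n-j}(f)\,g_j\qquad\text{and}\qquad\Gamma(f,g_j)\simeq0\ \text{ for all }j.$$
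\end{lem}

\begin{proof}
We use the following consequence of the spectral theorem. If $v$ is bounded in $L^2$ and $\|P_1v-e^{-j}v\|_2\to0$, then projecting $v$ on a slowly shrinking window around $j$ gives $\tilde v$ of level $j$ with $\|v-\tilde v\|_2\to0$. If $\|\Delta v+jv\|_2\to0$, the same holds, and in addition $\|\nabla(v-\tilde v)\|_2\to0$.

We argue by induction on $n$. A sequence of level $0$ eventually consists of constants, so let $n\geq1$. By \eqref{grad}, the symmetric bilinear form
$$N(u,v):=e^{-2}P_1\Gamma(u,v)-\Gamma(P_1u,P_1v)$$
is nonnegative almost everywhere, so $N(f,g)^2\leq N(f,f)N(g,g)$. We have $\int N(f,f)=\lambda(e^{-2}-e^{-2\lambda})\to0$, while $\int N(g,g)$ is bounded. Hence $N(f,g)\simeq0$. Since $\Gamma(P_1f,P_1g)\simeq e^{-1-n}\Gamma(f,g)$, this means that
$$P_1\Gamma(f,g)\simeq e^{-(n-1)}\Gamma(f,g).$$
So $\Gamma(f,g)$ is equivalent to a sequence of level $n-1$. By induction we can write
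$$\Gamma(f,g)\simeq\sum_{j<n}\sqrt{n-j}\;h_{n-1-j}(f)\,g_j,$$
with $g_j$ of level $j$ and $\Gamma(f,g_j)\simeq0$. Let $U=\sum_{j<n}h_{n-j}(f)g_j$. The chain rule and \eqref{quasi} give $\Gamma(f,U)\simeq\Gamma(f,g)$ and $\Delta U\simeq-nU$. Therefore there is $g_n$ of level $n$ such that $g-U-g_n\to0$ in $W^{1,2}$. It satisfies $g\simeq U+g_n$ and $\Gamma(f,g_n)\simeq\Gamma(f,g-U)\simeq0$.
\end{proof}

\subsection{Tails of eigenfunctions}

Set $b_0=1$ and $b_j=2^{j-1}/j!$ for $j\geq1$.

\begin{lem}\label{lem_tail}
Let $u$ have level $j\geq1$, and suppose that it converges in law to a random variable $V$ with $\E V^2=\sigma^2>0$. Then for every $a<1$,
$$\E\exp\Big(\frac a2\Big(\frac{V^2}{\sigma^2b_j}\Big)^{1/j}\Big)<\infty.$$
\end{lem}

\begin{proof}
All moments converge, so $V$ is centered and $\|u\|_2\to\sigma$. By symmetry it suffices to treat the upper tail, and we may assume that $V$ is unbounded above. For $y>0$ not an atom of $V$, define $t>0$ by $\mathbb P(V>y)=e^{-t^2/2}$. The lemma follows if we show that
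\begin{equation}\label{tail}
y^2\leq(1+o(1))\,\sigma^2b_j\,t^{2j}\qquad\text{as }y\to\infty.
\end{equation}

If $j\geq4$, use Markov's inequality and Proposition \ref{prop_int} with $p=t^2/j$. They give $y\leq\sigma e^{t^2/(2p)}p^{j/2}$, that is $y^2\leq\sigma^2(e/j)^jt^{2j}$. This suffices, because $j!(e/j)^j\leq e\sqrt j\leq2^{j-1}$.

Let now $j\leq3$, and fix $s\in(0,1]$ with $s<j$. Let $S=\{u>y\}$ and write $\mu(S)=e^{-\tilde t^2/2}$, so that $\tilde t\to t$ along the sequence. Define $\theta$ by $e^{2\theta}=1+\tilde t^2/s$, and let $\rho=P_\theta\mathbf 1_S/\mu(S)$. By \eqref{reverse},
$$\int\Gamma(\rho)\leq s\int\rho^2-\frac{2s}{\tilde t^2}\int\rho^2\log\rho\leq s\int\rho^2,$$
since $\rho^2\log\rho\geq\rho-1$ and $\int\rho=1$. Let $\rho_i$ be the coefficients of $\rho-1$ in an orthonormal basis of eigenfunctions. The last inequality reads
$$\sum_{i\geq1}(\lambda_i-s)\rho_i^2\leq s,$$
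and every term is nonnegative. So the projection of $\rho$ on the spectral window of $u$ has squared norm at most $s/(j-s)+o(1)$. Write $u=P_\theta\tilde u$, with $\tilde u$ in the same window, so that $\|\tilde u\|_2=e^{j\theta}\sigma+o(1)$. Since $y\leq\mu(S)^{-1}\int_Su=\int\rho\,\tilde u$, we obtain in the limit
$$y^2\leq\sigma^2\,\frac s{j-s}\Big(1+\frac{t^2}s\Big)^j.$$
For $j=1$, let $s\to0$. For $j=2,3$, take $s=1$ and note that $1/(j-1)\leq b_j$. In each case \eqref{tail} follows.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm_fixed}}

Fix $n\geq2$, and set
$$m=n-1,\qquad\beta_2=\sqrt2,\qquad\beta_n=1\ \ (n\geq3),\qquad B=\frac{\beta_n}{\sqrt{n!}}\Big(\frac{2m}e\Big)^m.$$
It suffices to prove that every sequence of spaces has a subsequence along which the bound holds.

Apply \eqref{normF}, \eqref{local} and \eqref{dual} with $p=6$ and $\eta=\eps^{1/4}$. Here $\delta=O(\eps^{2/3})$, so $\|\Pi F\|_2\to1$. We obtain a unit vector $g$ with spectrum in $[n-2\eps^{1/4},n+2\eps^{1/4}]$ such that
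$$\dist(n\lambda,\spec(M))\leq(1+o(1))\Big|\int h_n''(f)\,g\,w\Big|.$$
For $2\leq r\leq\ell^2$, Proposition \ref{prop_int} gives
\begin{equation}\label{bounds}
\begin{gathered}
\|f\|_r\leq Cr^{1/2},\qquad\|\nabla f\|_r\leq C,\qquad\|g\|_r\leq Cr^{n/2},\\
\|\nabla g\|_r\leq Cr^{(n-1)/2},\qquad\|\Delta g+ng\|_r\leq C\eps^{1/4}r^{n/2}.
\end{gathered}
\end{equation}
The leading term of $h_n''$ is $nm\,x^{n-2}/\sqrt{n!}$. By Corollary \ref{cor_key}(iii) with $p=\ell$, the other terms contribute $O(\eps\ell^{n-2})$ to the integral. Hence, with $\psi:=f^{n-2}g$,
\begin{equation}\label{reduc}
\dist(n,\spec(M))\leq(1+o(1))\frac{nm}{\sqrt{n!}}\Big|\int\psi w\Big|+o(\eps\ell^m).
\end{equation}

\emph{Step 1: moments of fixed order.} We claim that, along a subsequence,
\begin{equation}\label{fixedp}
\limsup_{p\to\infty}\ p^{-m}\lim_{\eps\to0}\|\psi\|_p\leq B.
\end{equation}
Decompose $g$ by Lemma \ref{lem_split}. Pass to a subsequence along which $(f,g_0,\dots,g_n)$ converges in law, and thus with all moments, to $(X,V_0,\dots,V_n)$. Note that $V_0$ is constant. For $s\in\R$ and a smooth bounded Lipschitz function $\chi$, evaluated at $(g_0,\dots,g_n)$, we have
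$$\lambda\int fe^{isf}\chi=\int e^{isf}\Big(is\,\Gamma(f)\,\chi+\sum_j\partial_j\chi\,\Gamma(f,g_j)\Big).$$
In the limit, this says that $\frac d{ds}\E[e^{isX}\chi(V)]=-s\,\E[e^{isX}\chi(V)]$. So $X$ is a standard Gaussian variable independent of $V=(V_0,\dots,V_n)$. Since $\|g\|_2=1$, the numbers $\sigma_j^2=\E V_j^2$ sum to $1$.

Let $Y$ be the maximum of $(V_j^2/(\sigma_j^2b_j))^{1/(2j)}$ over the $j\geq1$ with $\sigma_j>0$, or $Y=0$ if there are none. Let $Z=X^2+Y^2$. By Lemma \ref{lem_tail} and independence, $\E e^{aZ/2}<\infty$ for all $a<1$. Since $Z^{mp}\leq(2mp/(ae))^{mp}e^{aZ/2}$, it follows that
\begin{equation}\label{Z}
\limsup_{p\to\infty}p^{-m}\|Z^m\|_p\leq(2m/e)^m.
\end{equation}
The limit in law of $\psi$ is $\Psi=X^{n-2}\sum_jh_{n-j}(X)V_j$, and $|V_j|\leq\sigma_j\sqrt{b_j}\,Y^j$. Isolating the leading terms of the Hermite polynomials and applying Cauchy-Schwarz, we get
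$$|\Psi|\leq\Big(\frac1{n!}\sum_{j=0}^n\binom nj\,j!\,b_j\,X^{2(2m-j)}Y^{2j}\Big)^{1/2}+C(1+Z)^{m-1/2}.$$
We now check that $\binom nj\,j!\,b_j\leq\beta_n^2\binom{2m}j$. This is immediate for $n=2$ and for $j=0$. In the other cases we need
$$2^{j-1}\leq\prod_{i=0}^{j-1}\frac{2n-2-i}{n-i}.$$
The first factor is at least $1$, the product of the first two is $4-6/n\geq2$, and each later factor is at least $2$. Hence $|\Psi|\leq\beta_nZ^m/\sqrt{n!}+C(1+Z)^{m-1/2}$, and \eqref{Z} implies \eqref{fixedp}.

\emph{Step 2: moments of growing order.} With $k=n-2$, the chain rule gives $\Delta\psi+2m\psi=\xi$, where
$$\xi=k(k-1)f^{k-2}\Gamma(f)g+2kf^{k-1}\Gamma(f,g)+f^k(\Delta g+ng)-k(\lambda-1)\psi.$$
For $2\leq r\leq\ell$, \eqref{bounds} yields $\|\psi\|_r\leq Cr^m$ and $\|\xi\|_r\leq Cr^{m-1}$. Let $2\leq p\leq q\leq\ell$, and choose $t$ such that $q_t=p$. We apply \eqref{hyper} to Duhamel's formula
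$$\psi=e^{2mt}P_t\psi-\int_0^te^{2ms}P_s\xi\,ds.$$
Since $e^{2s}=(q-1)/(q_s-1)$, this gives
$$\frac{\|\psi\|_q}{(q-1)^m}\leq\frac{\|\psi\|_p}{(p-1)^m}+C\int_0^t\frac{ds}{q_s-1}\leq\frac{\|\psi\|_p}{(p-1)^m}+\frac C{p-1}.$$
Let $\eps\to0$ and then $p\to\infty$. By \eqref{fixedp},
\begin{equation}\label{growing}
\|\psi\|_q\leq(B+o(1))\,q^m\qquad\text{whenever }q=q(\eps)\to\infty\text{ and }q\leq\ell.
\end{equation}

\emph{Step 3: conclusion.} Apply Lemma \ref{key} with $q=\ell/m$ and $\tau$ fixed. Then $(2\tau\eps)^{1-1/q}\sim2\tau\eps e^m$. For each fixed $k$, \eqref{growing} gives
$$\limsup q^{-m}\|\psi^\circ\|_{q_{k\tau}}\leq Be^{-2mk\tau}.$$
Moreover $q^{-m}\|\psi^\circ\|_{q_{k\tau}}\leq Ce^{-2mk\tau}$ for all $k$ with $q_{k\tau}>2$, and $\|\psi\|_2\leq C$. By dominated convergence,
$$\limsup\frac1{\eps\ell^m}\Big|\int\psi w\Big|\leq\frac{2\tau}{1-e^{-2m\tau}}\Big(\frac em\Big)^mB.$$
As $\tau\to0$, the right side tends to $\beta_n2^m/(m\sqrt{n!})$. Inserting this in \eqref{reduc}, we obtain
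$$\dist(n,\spec(M))\leq(\beta_n+o(1))\frac{2^{n-1}}{(n-1)!}\,\eps\,\ell^{n-1}.\qed$$

\section{The 1D case and optimality}\label{sec_1d}

Let $\varphi$ and $\Phi$ be the density and the distribution function of $\gamma$. Let $M_R$ be the half-line $(-\infty,R]$ with the normalized restriction of $\gamma$. It is an RCD$(1,\infty)$ space, whose Laplacian is $u''-xu'$ with the Neumann condition at $R$. For a fixed eigenvalue, the exponentially small shift caused by confining a harmonic oscillator is classical; see \cite{Gan}. We need bounds that are uniform in the index, so we give a direct argument.

\subsection{The spectrum of a Gaussian half-line}

Let $\lambda_k(R)$ and $\Lambda_k(R)$, $k\geq0$, be the Neumann and Dirichlet eigenvalues, and set $d_k(R)=\lambda_k(R)-k$. Differentiation is a bijection from nonconstant Neumann eigenfunctions to Dirichlet eigenfunctions, and it gives $\lambda_{k+1}=\Lambda_k+1$. By the min-max principle $\Lambda_k\geq\lambda_k$, so $0=d_0\leq d_1\leq d_2\leq\cdots$. In particular $\dist(n,\spec(M_R))=d_n$ whenever $d_n\leq1/2$.

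The Dirichlet eigenvalue $\Lambda_k(R)$ is continuous and nonincreasing in $R$, and tends to $k$ as $R\to\infty$. If $d_n(R)>1/2$, we can therefore increase $R$ until $d_n=1/2$, without increasing $d_1$. It follows that
\begin{equation}\label{lower}
d_1(R)\leq\eps\quad\Longrightarrow\quad D_n(\eps)\geq\min(1/2,d_n(R)).
\end{equation}
Integrating \eqref{mehler} in $r$ and applying Laplace's method at $r=1$, we find
$$G(R):=\sum_{k\geq0}\frac{h_k(R)^2}{k+1}=\int_0^1\frac{e^{rR^2/(1+r)}}{\sqrt{1-r^2}}\,dr\sim\frac{\sqrt{2\pi}}R\,e^{R^2/2}\qquad(R\to\infty).$$

\begin{lem}\label{lem_shift}
As $R\to\infty$, $d_1(R)\leq(1+o(1))/G(R)$. For every $j\geq0$,
$$d_{j+1}(R)\geq\frac{h_j(R)^2}{(j+2)\,G(R)}.$$
For fixed $j$ and $R\to\infty$, the factor $j+2$ can be replaced by $1+o(1)$.
\end{lem}

\begin{proof}
The function $K=\sum_kh_k(R)h_k/(k+1)$ satisfies $K(R)=G=\int(K^2+K'^2)\,d\gamma$. So $u=1-K/G$ vanishes at $R$, and $\int u'^2d\gamma\leq1/G$. Its $L^2(\gamma)$ norm on $(-\infty,R)$ is at least $\sqrt{\Phi(R)}-G^{-1/2}$. Using it as a test function for $d_1=\Lambda_0$ gives the first claim.

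The span of the first $j+1$ Dirichlet eigenfunctions, extended by zero to $\R$, contains a unit vector $u\in L^2(\gamma)$ orthogonal to $h_0,\dots,h_{j-1}$. Write $u=\sum_{k\geq j}c_kh_k$. Then
$$\sum_{k>j}(k-j)c_k^2\leq\Lambda_j-j=d_{j+1},$$
so $c_j^2\geq1-d_{j+1}$. Evaluation at $R$ is continuous on $W^{1,2}(\gamma)$, hence $\sum_kc_kh_k(R)=0$. By Cauchy-Schwarz,
$$(1-d_{j+1})\,h_j(R)^2\leq d_{j+1}\,S,\qquad S:=\sum_{k>j}\frac{h_k(R)^2}{k-j}.$$
Thus $d_{j+1}\geq h_j(R)^2/(h_j(R)^2+S)$. Termwise comparison gives $h_j(R)^2+S\leq(j+2)G$. For fixed $j$, any fixed number of terms is negligible compared with $G$, and $(k+1)/(k-j)\to1$ as $k\to\infty$. Hence $h_j(R)^2+S\sim G$.
\end{proof}

\begin{lem}\label{lem_hlow}
If $R>0$ and $1\leq j\leq R^2/4$, there is $p\geq2$ such that
$$h_j(R)^2\geq\frac1{e\sqrt j}\,(p-1)^j\,e^{R^2/p}.$$
\end{lem}

\begin{proof}
On $[0,R^2/4]$, the function $\rho(s)=(R+\sqrt{R^2-4s})/2$ is decreasing and satisfies $\rho=R-s/\rho$. The three-term recurrence shows, by induction on $k<j$, that $H_{k+1}(R)/H_k(R)\geq\rho(k)$. Hence
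$$\log H_j(R)\geq\int_0^j\log\rho(s)\,ds=j\log\rho(j)+\tfrac12(R-\rho(j))^2,$$
where we integrated by parts and used $s=\rho(R-\rho)$. Let $p=R/(R-\rho(j))\geq2$. Then $\rho(j)^2=j(p-1)$ and $(R-\rho(j))^2=R^2/p-j$. So $H_j(R)^2\geq(j/e)^j(p-1)^je^{R^2/p}$, and we conclude with $j!\leq e\sqrt j\,(j/e)^j$.
\end{proof}

\subsection{Proof of the lower bounds in Theorems \ref{thm_fixed} and \ref{thm_uniform}}

Fix $\theta\in(0,1]$. For small $\eps$, choose $R>0$ with $G(R)=(1+\theta)/\eps$. Then $d_1(R)\leq\eps$ and $2\ell\leq R^2=(2+o(1))\ell$, where $\ell=\log(1/\eps)$.

For fixed $n$ we have $h_{n-1}(R)^2\sim(2\ell)^{n-1}/(n-1)!$. Lemma \ref{lem_shift} and \eqref{lower} give
$$D_n(\eps)\geq\frac{1+o(1)}{1+\theta}\,\frac{2^{n-1}}{(n-1)!}\,\eps\,\ell^{n-1}.$$
Letting $\theta\to0$ completes the proof of Theorem \ref{thm_fixed}.

Now take $\theta=1$. If $1\leq n-1\leq\ell/2$, Lemmas \ref{lem_shift} and \ref{lem_hlow} and the bound $e^{R^2/p}\geq\eps^{-2/p}$ give $d_n(R)\geq cn^{-3/2}\Theta_n(\eps)$. For $n_0=\lfloor\ell/2\rfloor+1$, \eqref{theta} shows that $\Theta_{n_0}\geq e^{-2}$. For $n>n_0$ we therefore have
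$$d_n\geq d_{n_0}\geq c\,n_0^{-3/2}\geq c\,n^{-3/2}\Theta_n.$$
By \eqref{lower}, the lower bound of Theorem \ref{thm_uniform} holds for $\eps$ below a universal threshold. It extends to all $\eps<1$, because $D_n$ is nondecreasing in $\eps$ and $\eps\leq\Theta_n\leq1$. \qed

\begin{proof}[Proof of Corollary \ref{cor_range}]
Let $\alpha'=(n-1)/\ell$. With $\beta=1-2/p$,
$$\frac{\log\Theta_n}{\log\eps}=\sup_{0\leq\beta<1}\Big(\beta-\alpha'\log\frac{1+\beta}{1-\beta}\Big).$$
If $\alpha'<1/2$, the supremum is positive and attained at $\beta=\sqrt{1-2\alpha'}$. The first claim then follows from Theorem \ref{thm_uniform}.

For the second, take $R=z_n$. Then $h_n$ is a Dirichlet eigenfunction with $n-1$ interior zeros, so $\Lambda_{n-1}=n$ and $d_n=1$. On the other hand $d_1(z_n)\leq e^{-(2+o(1))n}$ by Lemma \ref{lem_shift}. This is eventually smaller than $\eps$ if $\alpha>1/2$, and \eqref{lower} applies.
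\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm_w1}}

Work on $M_R$ with $\eps=d_1(R)$ and $R\to\infty$. By Lemma \ref{lem_shift}, $\eps\sim1/G(R)$, so $\log\log(1/\eps)\sim2\log R$. Choose $f$ increasing. Then $u=f'>0$ is the first Dirichlet eigenfunction, with eigenvalue $\eps$, and integrating its equation gives
\begin{equation}\label{ode}
-u'(y)\varphi(y)=\eps\int_{-\infty}^yu\,d\gamma\leq2\eps\sqrt{\Phi(y)}.
\end{equation}
In particular $u$ is decreasing. We know that $\|w\|_1\to0$ and that $f_\sharp\mu\to\gamma$. By monotonicity, $u(2)\to1$ and $f(\pm2)\to\pm2$.

By \eqref{ode}, $-u'(y)\varphi(y)\geq c\eps$ for $y\geq2$. Also $\gamma([y,R])\geq c\varphi(y)/y$ for $2\leq y\leq R-1$. Hence
$$\int_2^R\big(u(2)^2-u^2\big)d\gamma\geq u(2)\int_2^R(-u'(y))\,\gamma([y,R])\,dy\geq c\,\eps\log R.$$
On $(-\infty,2]$ we have $\Phi(y)/\varphi(y)\leq C/(1+|y|)$. By \eqref{ode} and Cauchy-Schwarz,
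$$\int_{-\infty}^2\big(u^2-u(2)^2\big)d\gamma=2\int_{-\infty}^2u(-u')\Phi\,dy\leq4\eps\int_{-\infty}^2u\sqrt\varphi\,\Big(\frac\Phi\varphi\Big)^{3/2}dy\leq C\eps.$$
Since $\lambda_1=\int u^2d\mu$, these two estimates give $u(2)^2-\lambda_1\geq c\,\eps\log R$ for large $R$. So $w\geq c\,\eps\log R$ on $(-\infty,2]$, a set which contains $\{|f|\leq1\}$.

Fix a smooth nonconstant function $\zeta$ such that $\zeta'$ is nonnegative and supported in $[-1,1]$. The function $x\zeta-\zeta'$ is Lipschitz and has mean zero under $\gamma$. By \eqref{stein},
$$C\,W_1(f_\sharp\mu,\gamma)\geq\int\zeta'(f)\,w\geq c\,\eps\log R\int\zeta'(f).$$
The last integral converges to $\int\zeta'd\gamma>0$, which ends the proof. \qed

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below. \emph{Duke Math. J.} 163 (2014), 1405--1490.

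\bibitem{Ary} S. Aryan, Spectral obstructions to contracting transport maps on curved spaces. arXiv:2605.24705.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BF} J. Bertrand and M. Fathi, Stability of eigenvalues and observable diameter in RCD$(1,\infty)$ spaces. \emph{J. Geom. Anal.} 32 (2022).

\bibitem{CF} T. A. Courtade and M. Fathi, Stability of the Bakry-\'Emery theorem on $\R^n$. \emph{J. Funct. Anal.} 279 (2020).

\bibitem{DPF} G. De Philippis and A. Figalli, Rigidity and stability of Caffarelli's log-concave perturbation theorem. \emph{Nonlinear Anal.} 154 (2017), 59--70.

\bibitem{DM} W. Dudarov and D. Mikulincer, Geometric obstructions to Lipschitz transport between weighted Hessian CD$(\kappa,\infty)$ manifolds. arXiv:2606.11085.

\bibitem{FGS} M. Fathi, I. Gentil and J. Serres, Stability estimates for the sharp spectral gap bound under a curvature-dimension condition. \emph{Ann. Inst. Fourier} 74 (2024), 2425--2459.

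\bibitem{FV} M. Fathi and I. Y. Violo, Quantitative stability in distribution for the Sobolev inequality under curvature dimension condition. arXiv:2607.05304.

\bibitem{Gan} O. Gannot, Effects of confinement for single-well potentials. arXiv:1410.0068.

\bibitem{GKKO} N. Gigli, C. Ketterer, K. Kuwada and S. Ohta, Rigidity for the spectral gap on RCD$(K,\infty)$-spaces. \emph{Amer. J. Math.} 142 (2020), 1559--1594.

\bibitem{GMS} N. Gigli, A. Mondino and G. Savar\'e, Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows. \emph{Proc. Lond. Math. Soc.} 111 (2015), 1071--1129.

\bibitem{Mec} E. Meckes, On the approximate normality of eigenfunctions of the Laplacian. \emph{Trans. Amer. Math. Soc.} 361 (2009), 5377--5399.

\bibitem{Ros} N. Ross, Fundamentals of Stein's method. \emph{Probab. Surv.} 8 (2011), 210--293.

\bibitem{Sav} G. Savar\'e, Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in RCD$(K,\infty)$ metric measure spaces. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1641--1661.

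\bibitem{Ser} J. Serres, Stability of higher order eigenvalues in dimension one. \emph{Stochastic Process. Appl.} 155 (2023), 459--484.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
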